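\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gr}{{\mathfrak G}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

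\begin{document}

\title[Completely nonunitary hypercontractions]
{Weighted Hardy spaces: characteristic function families and models for completely nonunitary hypercontractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Bolotnikov classified the $\bbeta$-strongly stable $\bbeta$-hypercontractions by their characteristic function families, for weights $\bbeta$ whose reciprocal kernel lies in the Wiener algebra. We extend their model to completely nonunitary operators, dispense with the Wiener hypothesis, and characterize the weights for which the family remains a complete unitary invariant. For radial Bergman weights the criterion is $\log(1/\beta_n)=o(\sqrt n)$, and the same condition decides whether strong stability implies $\bbeta$-strong stability. Among general weights, both statements can fail when $\beta_n$ tends to zero arbitrarily slowly.
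\end{abstract}

\maketitle

\section{Introduction}

The model theory of Sz.-Nagy and Foias \cite{NF} matches completely nonunitary (c.n.u.) contractions, up to unitary equivalence, with pure contractive analytic functions, up to coincidence. Contractions of class $C_{\cdot0}$ correspond to inner functions and are modeled inside a Hardy space. For the others a second, unitary, component is needed. Agler \cite{Ag} found the corresponding dilation theorem for $n$-hypercontractions and standard weighted Bergman spaces, and Olofsson \cite{O1} attached a characteristic function to these operators. Ball and Bolotnikov \cite{BB} then developed the $C_{\cdot0}$ half of the theory for general weighted Hardy spaces. Our subject is the other half.

By a \emph{weight} we mean a positive sequence $\bbeta=\{\beta_j\}_{j\ge0}$ such that
\begin{equation}\label{weight}
\beta_0=1,\qquad \beta_j^{1/j}\to1,\qquad 1\le\beta_j/\beta_{j+1}\le\varkappa
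\end{equation}
for some constant $\varkappa$. The space $H^2_\bbeta(\cY)$ consists of the power series $\sum f_jz^j$ with coefficients in a Hilbert space $\cY$ and $\sum\beta_j\|f_j\|^2<\infty$. Multiplication by $z$ on this space is denoted by $S_\bbeta$. We write $a_j=1/\beta_j$ and
$$
R(z)=\sum_{j\ge0}a_jz^j,\qquad R_k(z)=\sum_{j\ge0}a_{k+j}z^j,\qquad \frac1{R(z)}=\sum_{j\ge0}c_jz^j .
$$
A $\bbeta$-hypercontraction is a contraction $A$ which satisfies $\sum c_jA^{*j}A^j\ge0$ and the analogous inequalities for the functions $R_k/R$ (Definition \ref{D:hyper}). Its adjoint is a $*$-$\bbeta$-hypercontraction.

The model theorem \cite[Theorem 7.2]{BB} assumes that $\sum|c_j|<\infty$, i.e., that $1/R$ lies in the Wiener algebra $W^+$, and that $T^*$ is a $\bbeta$-strongly stable $\bbeta$-hypercontraction. It states that a family of functions $\{\Theta_k\}_{k\ge0}$ built from $T$ is a complete unitary invariant and yields a functional model for $T$. Three problems are posed in \cite[Section 1]{BB}: to weaken the Wiener hypothesis, to remove the stability hypothesis, and to decide whether strong stability ($A^n\to0$ strongly) implies $\bbeta$-strong stability.

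Several later works bear on these problems. Olofsson \cite{O2} extends a contraction to $S_\bbeta^*\oplus(\text{isometry})$ under operator inequalities, assuming positivity and boundedness conditions on the Taylor coefficients of $R(z)/R(rz)$ and $R(rz)/R(z)$. His results answer the stability question affirmatively for a class of weights containing all the standard ones. Abadias, Bello and Yakubovich \cite{ABY} study existence and uniqueness of such extensions when $1/R\in W^+$. For Olofsson's class, a characteristic function is shown in \cite{BDDP} to be a complete invariant in the stable case. The existence of characteristic multipliers for pure operators is analyzed in \cite{GLTZ}. The memoir \cite{BB2} reaches completely noncoisometric operators by way of contractive multipliers, while its model based on function families retains the stability hypothesis.

We call a weight \emph{admissible} if $\sum c_j$ converges, not necessarily absolutely. This is the least one can ask if $\sum c_jA^{*j}A^j$ is to converge for $A=I$. We call $\bbeta$ a \emph{Bergman weight} if $\beta_n=\int_{[0,1]}t^n\,d\mu(t)$ for a probability measure $\mu$. Every radially weighted Bergman space arises in this way. Our results are the following.

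\begin{enumerate}
\item For \emph{every} weight there is a full Sz.-Nagy--Foias correspondence for the c.n.u.\ restrictions of $S_\bbeta^*\oplus(\text{unitary})$, taken with their output operators. It includes a functional model and a description of the function families which occur (Theorem \ref{T:model}).

\item For an admissible weight, the characteristic function family classifies \emph{all} c.n.u.\ $*$-$\bbeta$-hypercontractions if and only if the scalar equation $\sum_jc_jd_{n+j}=0$ has a Liouville property (Theorem \ref{T:main}). If $1/R$ is an outer function in $H^1$, as it is for the examples in \cite{BB}, then this property holds, the model applies, and the two kinds of stability agree.

\item For an admissible Bergman weight, each of these three conclusions holds if and only if
\begin{equation}\label{sqrt}
\log(1/\beta_n)=o(\sqrt n)
\end{equation}
(Theorem \ref{T:bergman}). In particular the stability question has a negative answer, for instance when $R(z)=(1-z)^{-2}e^{z/(1-z)}$.

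\item For general admissible weights the three conclusions hold if $\inf\beta_n>0$, and no weaker size condition suffices, even when $1/R\in W^+$ (Corollary \ref{C:size}).
\end{enumerate}
We do not decide whether the three conclusions are equivalent to one another for every admissible weight.

Section 2 treats gramians and Stein identities and introduces two scalar properties of a weight. Section 3 establishes these properties for large classes of weights, and Section 4 constructs the counterexamples. Section 5 defines the functions $\Theta_k$ and shows what they determine. The model theory is assembled in Section 6.

\section{Hypercontractions, observability gramians and Stein identities}

Put $\gamma_m=c_0+\dots+c_m$, so that
$$
\gamma(z):=\sum_{m\ge0}\gamma_mz^m=\frac1{(1-z)R(z)}.
$$
The Taylor coefficients $b_j$ of $(1-z)R$ are nonnegative. If $\bbeta$ is admissible, then $R$ has no zeros in $\D$, and $\gamma_m\to0$ by Abel's theorem, since $R(r)\to\infty$ as $r\uparrow1$.

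For a contraction $A$ on $\cX$, let $Q_A$ be the strong limit of $A^{*n}A^n$. Let $f=\sum f_jz^j$ be a real power series whose partial sums $s_m=f_0+\dots+f_m$ have a limit $f(1)$. Summation by parts shows that
\begin{equation}\label{hered}
f[A]:=\sum_{j\ge0}f_jA^{*j}A^j=f(1)Q_A+\sum_{m\ge0}s_mA^{*m}(I-A^*A)A^m
\end{equation}
converges strongly. For admissible $\bbeta$, the relation
\begin{equation}\label{recur}
R_k/R=zR_{k+1}/R+a_k/R
\end{equation}
shows inductively that \eqref{hered} applies to $f=R_k/R$, with $f(1)=1$. Thus the definitions of \cite{BB} make sense for every admissible weight.

\begin{definition}\label{D:hyper}
A contraction $A$ is a \emph{$\bbeta$-hypercontraction} if $\Gamma:=(1/R)[A]\ge0$ and $H_k:=(R_k/R)[A]\ge0$ for all $k\ge0$. It is \emph{$\bbeta$-strongly stable} if moreover $A^{*k}H_kA^k\to0$ strongly.
\end{definition}

For an arbitrary weight, a \emph{Stein triple} $(C,A,\{H_k\})$ consists of a bounded operator $C\colon\cX\to\cY$, a contraction $A$ on $\cX$, and bounded operators $H_k\ge0$ such that
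\begin{equation}\label{stein}
H_0=I,\qquad H_k=A^*H_{k+1}A+a_kC^*C\quad(k\ge0).
\end{equation}
By \eqref{recur}, a $\bbeta$-hypercontraction has a \emph{canonical triple}, in which $C=\Gamma^{1/2}$ and $\cY=\overline{\Ran}\,\Gamma$. Following \cite{BB}, we use the shifted observability operators and gramians
$$
\Omega_kx=z^kCR_k(zA)x,\qquad \Gr_k=\sum_{j\ge0}a_{k+j}A^{*j}C^*CA^j,\qquad \cO=\Omega_0 .
$$
If $\Gr_0$ is bounded, then $\Gr_0\le\Gr_k\le\varkappa^k\Gr_0$ and $\|\Omega_kx\|^2_{H^2_\bbeta(\cY)}=\langle\Gr_kx,x\rangle$. Since $S_\bbeta^*z^{j+1}y=(\beta_{j+1}/\beta_j)z^jy$, comparison of coefficients gives
\begin{equation}\label{Omega}
S_\bbeta^*\cO=\cO A,\qquad S_\bbeta^{*k}\Omega_k=\cO,\qquad \Omega_kx=a_kz^kCx+\Omega_{k+1}Ax .
\end{equation}
For a Stein triple, iteration of \eqref{stein} gives $\Gr_k\le H_k$ and $I-\Gr_0=\lim A^{*n}H_nA^n$. So $\bbeta$-strong stability means that $\Gr_0=I$.

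\begin{definition}
For an arbitrary weight, a pair $(C,A)$ is \emph{balanced} if $A$ is a contraction and $\Gr_0+Q_A=I$. We regard it as a Stein triple with $H_k=\Gr_k+Q_A$. A Stein triple is \emph{regular} if $H_1$ is invertible and $H_1x=x$ for all $x\in\ker\cO$.
\end{definition}

A balanced pair is regular. Indeed $H_1\ge I$, and $H_1x=Q_Ax=H_0x$ when $\cO x=0$.

\begin{definition}
An admissible weight has the \emph{uniqueness property} if $e=0$ is the only sequence in $\ell^1(\Z_+)$ such that
\begin{equation}\label{conv}
\sum_{m\ge0}\gamma_me_{n+m}=0
\end{equation}
for all $n\ge0$. It has the \emph{Liouville property} if every nonnegative sequence $\{d_n\}_{n\in\Z}$ satisfying
\begin{equation}\label{liou}
d_0\ge d_1\ge d_2\ge\cdots,\qquad \sum_{j\ge0}c_jd_{n+j}=0\quad(n\in\Z)
\end{equation}
is constant.
\end{definition}

The sum in \eqref{liou} equals $\sum_m\gamma_m(d_{n+m}-d_{n+m+1})$. Since $c_0=1$, a solution is determined by its values for $n\ge0$. Hence the uniqueness property implies the Liouville property.

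\begin{proposition}\label{P:bal}
Let $\bbeta$ be admissible.
\begin{enumerate}
\item If $(C,A)$ is balanced, then $A$ is a $\bbeta$-hypercontraction, $\Gamma=C^*C$, and $(R_k/R)[A]=\Gr_k+Q_A$.
\item If $\bbeta$ has the uniqueness property, then $(\Gamma^{1/2},A)$ is balanced for every $\bbeta$-hypercontraction $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(C,A)$ be a pair with bounded $\Gr_0$. Fix $x$ and put
$$
h_n=\|A^nx\|^2,\qquad y_n=\|CA^nx\|^2,\qquad g_n=\|\cO A^nx\|^2=\sum_ja_jy_{n+j}.
$$
Then $g_n\le\sum_{j\ge n}a_jy_j\to0$ and $g_n-g_{n+1}=\sum_jb_jy_{n+j}$. For $f$ and $s_m$ as in \eqref{hered}, it follows that
\begin{equation}\label{fubini}
\sum_ms_m(g_{n+m}-g_{n+m+1})=\sum_j(fR)_j\,y_{n+j},
\end{equation}
where $(fR)_j$ are the Taylor coefficients of $fR$. The rearrangement is legitimate because $\{s_m\}$ is bounded and $\sum_{m,j}b_jy_{n+m+j}=g_n$.

If the pair is balanced, then $h_n-g_n$ is constant. Part (1) follows from \eqref{hered} and \eqref{fubini}, applied to $f=1/R$ and $f=R_k/R$.

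In part (2), the sequence $e_n=(h_n-h_{n+1})-(g_n-g_{n+1})$ is summable. By \eqref{hered} and \eqref{fubini} with $f=1/R$, the left side of \eqref{conv} is $y_n-y_n=0$. Thus $e=0$, and $h_0-g_0=\lim(h_n-g_n)=\langle Q_Ax,x\rangle$.
\end{proof}

Let $A$ be any contraction and $\bbeta$ admissible. Extend $h_n(x)=\|A^nx\|^2$ to negative indices by $h_{-k}(x)=\langle(R_k/R)[A]x,x\rangle$. Then
\begin{equation}\label{twosided}
\sum_{j\ge0}c_jh_{n+j}(x)=
\begin{cases}\langle\Gamma A^nx,A^nx\rangle,&n\ge0,\\ 0,&n<0.\end{cases}
\end{equation}
For $n=-k<0$ this follows from the identity
$$
\sum_{j<k}c_jR_{k-j}/R+\sum_{j\ge k}c_jz^{j-k}=0 .
$$
To check it, multiply by $R$. The coefficient of $z^m$ becomes $\sum_{j\le m+k}c_ja_{m+k-j}=0$.

\begin{proposition}\label{P:reg}
If $\bbeta$ has the Liouville property, then the canonical triple of every $\bbeta$-hypercontraction is regular.
\end{proposition}

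\begin{proof}
If $\cO x=0$, then $\{h_n(x)\}$ is a nonnegative solution of \eqref{liou}, so it is constant. Hence $A^{*j}A^jx=x$ for all $j$, and $H_1x=x$.

Suppose that $\langle H_1x_i,x_i\rangle\to0$ for some unit vectors $x_i$. Then $\cO x_i\to0$, because $\Gr_0\le H_1$. Along a subsequence, $h_n(x_i)\to d_n$ for each $n\in\Z$. Write the left side of \eqref{twosided} as $\sum_m\gamma_m(h_{n+m}(x_i)-h_{n+m+1}(x_i))$. For $m_0\ge|n|$, the terms with $m\ge m_0$ contribute at most $\sup_{m\ge m_0}|\gamma_m|$, uniformly in $i$. We may therefore pass to the limit, and $d$ is a nonnegative solution of \eqref{liou}. But $d_0=1$ and $d_{-1}=0$, a contradiction.
\end{proof}

\section{Weights with the uniqueness property}

\begin{proposition}\label{P:outer}
An admissible weight has the uniqueness property if $1/R$ is an outer function in $H^1$, or if $\inf\beta_n>0$.
\end{proposition}

\begin{proof}
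Let $e\in\ell^1$ satisfy \eqref{conv}. Subtracting consecutive equations gives $\sum_jc_je_{n+j}=0$. Thus the bounded functional $f\mapsto\sum f_je_j$ on $H^1$ annihilates $z^n/R$ for all $n\ge0$. If $1/R$ is outer, these functions span a dense subspace of $H^1$ by Beurling's theorem \cite[Chapter 7]{Du}, so $e=0$. If $\inf\beta_n>0$, then $\sum b_j<\infty$, and $e_n=\sum_jb_j\sum_m\gamma_me_{n+j+m}=0$ by Fubini's theorem.
\end{proof}

\begin{example}
Let $R(z)=(1+z)^{1/2}(1-z)^{-3/2}$. The coefficients of $(1-z)R=(1+z)(1-z^2)^{-1/2}$ lie in $(0,1]$, and those of $\gamma=(1-z)(1-z^2)^{-1/2}$ tend to zero. So $R$ defines an admissible weight. The function $1/R$ is outer and lies in $H^1$, but it is unbounded and hence not in $W^+$.
\end{example}

The inequality $2\epsilon\sqrt n\le n(1-r)+\epsilon^2/(1-r)$ shows that \eqref{sqrt} implies
\begin{equation}\label{Rgrowth}
\log R(r)=o\bigl(1/(1-r)\bigr)\qquad(r\uparrow1).
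\end{equation}
For Bergman weights, \eqref{sqrt} also forces boundary regularity. The proof uses Lindel\"of's integral \cite{Li}.

\begin{lemma}\label{L:smooth}
If $\bbeta$ is a Bergman weight satisfying \eqref{sqrt}, then $R$ is of class $C^\infty$ on $\overline\D\setminus\{1\}$.
\end{lemma}

\begin{proof}
Put $\beta(s)=\int_{(0,1]}t^s\,d\mu(t)$ for $\re s>0$, and $\ell(x)=-\log\beta(x)$ for $x>0$. The function $\ell$ is nonnegative, nondecreasing and concave, so $\ell'(x)\le\ell(x)/x=o(x^{-1/2})$. From $|t^{iy}-1|\le|y\log t|$ we get
$$
|\beta(x+iy)-\beta(x)|\le|y|\,\ell'(x)\beta(x).
$$
Hence $|\beta(x+iy)|\ge\beta(x)/2$ on $P=\{x+iy:x\ge x_0,\ |y|\le\sqrt x\}$, for a large $x_0\in\Z+\frac12$.

Let $z=re^{it}$ with $\frac12\le r<1$ and $\delta\le t\le2\pi-\delta$, and let $z^s=e^{s(\log r+it)}$. The residue theorem gives
$$
\sum_{n>x_0}a_nz^n=\int_{\partial P}\frac{z^s\,ds}{\beta(s)(e^{2\pi is}-1)} .
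$$
Indeed, the integrand is $O(r^xe^{\ell(x)-\delta|y|})$ on $\partial P$ and on the cross sections $x\in\Z+\frac12$ of $P$. On the unbounded arcs of $\partial P$ it is $O(e^{-\delta\sqrt x/2})$, uniformly in $z$. Differentiation in $z$ only introduces powers of $s$. So every derivative of $R$ is bounded on the set of such $z$.
\end{proof}

The next argument is of the kind used by Atzmon \cite{At} for operators with one-point spectrum, where the same threshold $o(\sqrt n)$ occurs.

\begin{theorem}\label{T:unique}
An admissible Bergman weight satisfying \eqref{sqrt} has the uniqueness property.
\end{theorem}

\begin{proof}
Let $e\in\ell^1$ satisfy \eqref{conv}, and put $G(z)=\sum_{n\ge0}e_nz^{-n}$ for $|z|\ge1$. The distributions on the unit circle $\T$ with bounded Fourier coefficients form a module over the algebra $W$ of absolutely convergent Fourier series. By \eqref{conv}, the product $\psi=\gamma G$ in this module has the form $\sum_{k\ge1}\psi_kz^k$ with bounded $\psi_k$. Let $g=(1-z)R$, and define $G(z)=g(z)\psi(z)$ for $|z|<1$.

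Let $\chi$ be smooth with compact support in $\T\setminus\{1\}$. By Lemma \ref{L:smooth}, $\chi\,g(r\,\cdot)\to\chi g$ in $W$ as $r\uparrow1$. Also $\gamma(r\,\cdot)\to\gamma$ and $\psi(r\,\cdot)\to\psi$ coefficientwise and boundedly. It follows first that $(\chi g)\gamma=\chi$, and then that
$$
\chi\,G(r\,\cdot)\to(\chi g)\gamma G=\chi G
$$
as distributions. The boundary values of $G$ from the two sides thus agree on $\T\setminus\{1\}$. By the distributional form of Morera's theorem \cite[Section 3.1]{Ho}, $G$ is holomorphic on the Riemann sphere minus the point $1$.

We have $|G|\le\|e\|_1$ outside $\D$, and $|G(z)|\le\sup_k|\psi_k|\,R(|z|)$ in $\D$. So $F(w)=G(\frac{w-1}{w+1})$ is entire and bounded for $\re w\le0$. By \eqref{Rgrowth}, for every $\epsilon>0$,
$$
\log^+|F(w)|\le C_\epsilon+\epsilon\,|w+1|^2/\re w\qquad(\re w>0).
$$
Consequently
$$
\frac1\rho\int_{-\pi/2}^{\pi/2}\log^+|F(\rho e^{i\theta})|\cos\theta\,d\theta\to0\qquad(\rho\to\infty).
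$$
Harmonic measure for the right half-disk of radius $\rho$, at a fixed point, is $O(\rho^{-1}\cos\theta)\,d\theta$ on the semicircle. Hence $F$ is bounded in the right half-plane as well. Thus $G\equiv G(0)=0$, and $e=0$.
\end{proof}

\section{Strongly stable hypercontractions with zero defect}

Call an admissible weight \emph{singular} if there is a nonzero nonnegative sequence $\{e_n\}_{n\in\Z}$ with $\sum_{n\ge0}e_n<\infty$ which satisfies \eqref{conv} for all $n\in\Z$.

\begin{proposition}\label{P:zero}
If $\bbeta$ is singular, there is an invertible, strongly stable $\bbeta$-hypercontraction $A$ on an infinite-dimensional space with $\Gamma=0$. In particular, $A$ is not $\bbeta$-strongly stable.
\end{proposition}

\begin{proof}
Since $\gamma_0=1$, the sequence $e$ has no last nonzero term. So $d_n=\sum_{m\ge n}e_m$ is positive and nonincreasing, and it tends to zero as $n\to+\infty$. Take a Hilbert space with orthogonal basis $\{x_n\}_{n\in\Z}$, $\|x_n\|^2=d_n$, and put $Ax_n=x_{n+1}$. This is a strongly stable contraction with dense range. The operator $\Gamma$ is diagonal, and $\langle\Gamma x_n,x_n\rangle=\sum_m\gamma_me_{n+m}=0$. Now \eqref{recur} gives $A^{*k}H_kA^k=I$. Hence $A$ is invertible and $H_k=(A^kA^{*k})^{-1}\ge0$.
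\end{proof}

\subsection{Rapidly decreasing weights}

\begin{theorem}\label{T:fast}
Every admissible weight violating \eqref{sqrt} is singular.
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $\log a_N\ge2\eta\sqrt N$ for infinitely many $N$. For large such $N$, put $\epsilon=\eta/\sqrt N\le1$. Let $K=\sup|\gamma_m|\ge1$. The function
$$
U(p)=\log\frac{4K}{\epsilon\,|\gamma(e^{-p})|}
$$
is harmonic and nonnegative for $|p-\epsilon|\le\epsilon/2$. Also
$$
U(\epsilon)\ge\log R(e^{-\epsilon})\ge\log a_N-N\epsilon\ge\eta^2/\epsilon .
$$
By Harnack's inequality,
\begin{equation}\label{harnack}
|\gamma(e^{-p})|\le4K\epsilon^{-1}e^{-\eta^2/(3\epsilon)}\qquad(|p-\epsilon|\le\epsilon/4).
\end{equation}
Put $\delta=\eta/16$ and consider the entire function
$$
E(s)=\Bigl(\frac{\sin\delta\sqrt s}{\delta\sqrt s}\Bigr)^4=\sum_{j\ge0}E_js^j,\qquad |E_j|\le\frac{(4\delta)^{2j}}{(2j)!}.
$$
The numbers $e_n=E(n)$, $n\in\Z$, are nonnegative, $e_0=1$, and $e_n=O(n^{-2})$ as $n\to+\infty$. Fix $n\in\Z$ and let $f(p)=e^{-np}\gamma(e^{-p})$. Rearranging an absolutely convergent series, we get
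$$
\sum_m\gamma_me_{n+m}e^{-(n+m)\epsilon}=\sum_j(-1)^jE_jf^{(j)}(\epsilon).
$$
By Cauchy's estimates, \eqref{harnack} and $(2j)!\ge(j!)^2$, the right side is bounded by a constant, independent of $\epsilon$, times
$$
\epsilon^{-1}e^{-\eta^2/(3\epsilon)}\sum_j\frac{(64\delta^2/\epsilon)^j}{j!}=\epsilon^{-1}e^{-\eta^2/(12\epsilon)} .
$$
Letting $N\to\infty$ gives \eqref{conv}.
\end{proof}

\begin{example}
Let $R(z)=(1-z)^{-2}e^{z/(1-z)}$. Then $(1/R)'$ is bounded, so $1/R\in W^+$, while \eqref{Rgrowth} fails. We check that $R$ comes from a Bergman weight. Expansion of the exponential gives $a_n=(n+1)u_n(1)$, where
$$
u_s(x)=\sum_{k\ge0}\frac{s(s-1)\cdots(s-k+1)}{k!\,(k+1)!}x^k,\qquad (x^2e^xu_s')'=sxe^xu_s .
$$
If $u_s(1)=0$, then multiplying this equation by $\overline{u_s}$ and integrating over $[0,1]$ shows that $s<0$. The entire function $s\mapsto(s+1)u_s(1)$ has order at most $\frac12$, so it equals $\prod_j(1+s/s_j)$ with $s_j>0$. Each sequence $(1+n/s_j)^{-1}=\int_0^1t^ns_jt^{s_j-1}dt$ is a moment sequence on $[0,1]$. Hence so is their product $\beta_n$. Moment sequences are nonincreasing and log-convex, and \eqref{weight} follows.
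\end{example}

\subsection{Slowly decreasing weights}

\begin{theorem}\label{T:slow}
Let $\bbeta$ be admissible, and let $w_n>1$, $w_n\to\infty$. There is a singular admissible weight $\bbeta'$ with $\beta_n/w_n\le\beta_n'\le\beta_n$ for all $n$. If $\bbeta$ satisfies the Wiener hypothesis, so does $\bbeta'$.
\end{theorem}

The proof exponentiates sums of Riesz-product type. It is in the spirit of Kozma and Olevski\u\i's singular distributions with small anti-analytic part \cite{KO}. Here we also need nonnegative coefficients and an annihilating function in $W^+$.

On $\T^d=(\mathbb R/\Z)^d$, let $\|F\|_W=\sum|\widehat F(\nu)|$. Write $F\succeq0$ if all $\widehat F(\nu)\ge0$, and let $F^\#$ be the function with coefficients $|\widehat F(\nu)|$. Call $F$ \emph{$K$-tame} if it is a sum of at most $K$ products $\prod_{i\le d}f_i(t_i)$ of absolutely continuous functions with $\|f_i\|_\infty\le K$ and $\|f_i'\|_2\le K$.

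\begin{lemma}\label{L:tame}
Let $F,G$ be $K$-tame on $\T^d$, where $K\ge d+1$. If $\re G\ge\Lambda$ on $\supp F$, then $\|Fe^{-G}\|_W\le K^{6d^2}e^{-\Lambda}$.
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,d\}$, let $\partial_S=\prod_{i\in S}\partial/\partial t_i$. The Cauchy--Schwarz inequality with the weights $\prod_i(1+4\pi^2\nu_i^2)$ gives
$$
\|Fe^{-G}\|_W\le2^d\max_S\|\partial_S(Fe^{-G})\|_2 .
$$
The function $\partial_S(Fe^{-G})$ is a sum of at most $(d+1)^d$ terms $\pm e^{-G}\,\partial_{S_0}F\,\partial_{S_1}G\cdots\partial_{S_l}G$, with disjoint sets $S_i$ and $l\le d$. Each term vanishes off $\supp F$. Apart from the factor $e^{-G}$, each expands into at most $K^{d+1}$ products of functions of one variable. No variable is differentiated twice, so each such product has $L^2$-norm at most $K^{d(d+1)}$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:slow}]
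\emph{Step 1: building blocks.} For $i\ge1$, $\frac12\le\rho\le\frac32$ and $|t|\le\frac12$, put
$$
\tau_{i,\rho}(t)=16^i(\rho-16^i|t|)_+,\qquad
p_{i,\rho}(t)=2\rho^{-2}\sum_{n\ge1}\widehat\tau_{i,\rho}(n)e^{2\pi int},
$$
where the $i$ in the exponential is the imaginary unit. Both functions are $\succeq0$. The mean of $\tau_{i,\rho}$ is $\rho^2$, so $\re p_{i,\rho}=\rho^{-2}\tau_{i,\rho}-1$. For $j\ge0$ let
$$
\rho_j^\pm=1\pm2^{-j-1},\qquad \lambda_j^\pm=\prod_{i\ge j}(\rho_i^\pm)^2 ,
$$
so that $\frac1{16}\le\lambda_j^-\le1\le\lambda_j^+\le8$. Put $v_0^\pm=\lambda_0^\pm$, and define on $\T^j$, for $j\ge1$,
$$
v_j^\pm=\lambda_j^\pm\prod_{i\le j}\tau_{i,\rho_j^\pm}(t_i),\quad
u_j^\pm=\lambda_j^\pm\prod_{i\le j}\tau_{i,\rho_{j-1}^\pm}(t_i),\quad
q_j^\pm=v_{j-1}^\pm\,p_{j,\rho_{j-1}^\pm}(t_j).
$$
These functions are $\succeq0$, and
\begin{equation}\label{chain}
\re q_j^\pm=u_j^\pm-v_{j-1}^\pm,\qquad 0\le u_j^-\le v_j^-\le v_j^+\le u_j^+ .
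\end{equation}
If $\rho<\rho'$, then $\tau_{i,\rho'}=\tau_{i,\rho}+16^i(\rho'-\rho)$ on $\supp\tau_{i,\rho}$. With $\Lambda_j=2^{j(j+1)-4}$, this gives
\begin{equation}\label{gap}
v_j^--u_j^-\ge\Lambda_j\ \text{ on }\supp u_j^-,\qquad
u_j^+-v_j^+\ge\Lambda_j\ \text{ on }\supp v_j^+ .
\end{equation}
Since $q_j^-$ has mean zero, \eqref{chain} shows that the mean of $u_j^-$ is at least $v_0^-\ge\frac1{16}$.

At stage $j$ we shall apply Lemma \ref{L:tame} with $d\le j+1$, $K=64\cdot256^{j+1}$ and $\Lambda=\Lambda_j-8$. The resulting bound is at most $\epsilon_j:=\exp(C_0j^3-\Lambda_j)$, where $C_0$ is an absolute constant.

\smallskip
\emph{Step 2: the annihilating function.} Put $F_j=q_1^++\dots+q_j^+$. By \eqref{chain},
\begin{equation}\label{ReF}
\re F_j\ge u_j^+-v_0^+\ge u_j^+-8 .
\end{equation}
We have
$$
e^{-F_{j+1}}-e^{-F_j}=-\int_0^1q_{j+1}^+\,e^{-F_j-sq_{j+1}^+}\,ds .
$$
On $\supp q_{j+1}^+$, we have $\re(F_j+sq_{j+1}^+)\ge u_j^+-8-v_j^+\ge\Lambda_j-8$. Therefore
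\begin{equation}\label{cauchy}
\|e^{-F_{j+1}}-e^{-F_j}\|_W\le\epsilon_j .
\end{equation}

\smallskip
\emph{Step 3: the nonnegative solution.} Starting from $Y_0=1$, define
$$
Z_j=Y_{j-1}e^{q_j^--u_j^-},\qquad Y_j=Z_j(e^{u_j^-}-1)+16u_j^-Z_j^\# .
$$
All Fourier coefficients here are real, and $16u_j^--1\succeq0$. Hence
\begin{equation}\label{incr}
Y_j-Y_{j-1}=Y_{j-1}(e^{q_j^-}-1)+r_j,\qquad r_j:=16u_j^-Z_j^\#-Z_j\succeq0 .
\end{equation}
By induction, $Y_j-Y_{j-1}\succeq0$.

Let $G$ be either $u_{j+1}^--q_{j+1}^-$ or $F_j$. In both cases $\re G\ge v_j^--8$, by \eqref{chain} and \eqref{ReF}. Since
$$
Y_je^{-G}=Z_j\int_0^1u_j^-e^{su_j^--G}\,ds+16Z_j^\#\,u_j^-e^{-G},
$$
Lemma \ref{L:tame} and \eqref{gap} give $\|Y_je^{-G}\|_W\le17\epsilon_j\|Z_j\|_W$.

The first choice of $G$ yields $\|Z_{j+1}\|_W\le17\epsilon_j\|Z_j\|_W$. As $\epsilon_j\to0$, we get $\|Z_{j+1}\|_W=O(\epsilon_j)$. Also $\|u_j^-\|_W=u_j^-(0)=e^{O(j^2)}$. Together with the second choice of $G$, this proves
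\begin{equation}\label{small}
\sum_j\|r_j\|_W<\infty,\qquad \|Y_je^{-F_j}\|_W\to0 .
\end{equation}

\smallskip
\emph{Step 4: passage to one variable.} For positive integers $N_1,N_2,\dots$, let $\widetilde F(t)=F(N_1t,\dots,N_jt)$. This substitution is multiplicative, does not increase $\|\cdot\|_W$, and preserves $\succeq$. For $f$ on $\T$, let $\Sigma_n(f)=\sum_{m\le n}|\widehat f(m)|$.

Suppose that $\|F\|_W<\infty$ and that the spectrum of $F$ lies in $\{\nu\in\Z^j:\nu_j\ge1\}$. With $n$ and $N_1,\dots,N_{j-1}$ fixed, $\Sigma_n(\widetilde F)\to0$ as $N_j\to\infty$. Moreover $\Sigma_n(\widetilde F)\le\|F\|_W$ always. Since $w_n>1$ and $w_n\to\infty$, we can choose the $N_j$ successively so that
\begin{equation}\label{choice}
\Sigma_n(\widetilde q_j^{\,+})\le2^{-j}\log w_n\quad(n\ge0),\qquad
\Sigma_j\bigl(\widetilde Y_{j-1}(e^{\widetilde q_j^{\,-}}-1)\bigr)\le2^{-j}.
\end{equation}

Write $\widetilde F_j=\phi_j+\psi_j$, where $\phi_j$ is the part with positive frequencies. By \eqref{choice} with $n=0$, the functions $\psi_j$ converge in $W$. By \eqref{cauchy}, $e^{-\phi_j}=e^{\psi_j}e^{-\widetilde F_j}$ converges in $W^+$ to a function $\chi=\sum\chi_mz^m$. In particular $\re\phi_j\ge-B$ for a constant $B$. As $\phi_j$ has mean zero, its coefficients lie in $[0,2B]$. They increase with $j$. So $\chi=e^{-\phi}$, where $\phi$ is analytic in $\D$ with coefficients in $[0,2B]$, $\phi(0)=0$, and $\sum_{m\le n}\widehat\phi(m)\le\log w_n$.

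By \eqref{incr}, \eqref{small} and \eqref{choice}, the Fourier coefficients of $\widetilde Y_j$ converge in $\ell^1(\{m\le n\})$ for every $n$. Let $e_n$ be the limit of the coefficient with index $-n$. Then $e_n\ge0$, $e_0\ge1$ and $\sum_{n\ge0}e_n<\infty$. By \eqref{small}, $e^{-\phi_j}\widetilde Y_j\to0$ in $W$. Therefore
\begin{equation}\label{chi}
\sum_{m\ge0}\chi_me_{n+m}=0\qquad(n\in\Z).
\end{equation}

\smallskip
\emph{Step 5: the weight.} Let $e^\phi=\sum g_nz^n$, and define $\beta_n'=1/a_n'$ by $\sum a_n'z^n=Re^\phi$. We have $g_n\ge0$ and $1\le g_0+\dots+g_n\le w_n$. So $a_n'$ is nondecreasing and $a_n\le a_n'\le w_na_n$. From $(e^\phi)'=\phi'e^\phi$ we get $g_{n+1}\le2B(g_0+\dots+g_n)$, whence $a_{n+1}'\le(\varkappa+2B)a_n'$. As $Re^\phi$ is analytic in $\D$, the sequence $\bbeta'$ is a weight.

Its reciprocal kernel is $\chi/R$, and its function $\gamma$ is $\chi\gamma$. Since $\chi\in W^+$, admissibility and the Wiener hypothesis are inherited from $\bbeta$. Finally, \eqref{chi} and Fubini's theorem give \eqref{conv} for $\bbeta'$ and all $n\in\Z$.
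\end{proof}

\section{Unitary colligations and the functions $\Theta_k$}

In this section the weight is arbitrary. Given a Stein triple, let $\cX_k$ be the Hilbert space obtained from $\cX$ and the form $\langle H_kx,x\rangle$ by factoring out null vectors and completing. Let $\cY_k$ be $\cY$ with the form $a_k\|y\|^2$. By \eqref{stein}, $x\mapsto(Ax,Cx)$ induces an isometry $\cX_k\to\cX_{k+1}\oplus\cY_k$. Let $\cU_k$ be the orthogonal complement of its range. Together with the inclusion of $\cU_k$, this isometry forms a unitary colligation
$$
U_k=\begin{bmatrix}A&B_k\\C&D_k\end{bmatrix}\colon\cX_k\oplus\cU_k\to\cX_{k+1}\oplus\cY_k .
$$
Since $\Gr_k\le H_k$, the operator $\Omega_k$ extends to a contraction from $\cX_k$ into $H^2_\bbeta(\cY)$, with range in $z^kH^2_\bbeta(\cY)$. Its adjoint is taken in this sense.

\begin{definition}
The \emph{characteristic function family} $\{\Theta_k\}$ of the triple is defined by
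$$
M_ku:=z^k\Theta_k(z)u=a_kz^kD_ku+\Omega_{k+1}B_ku\qquad(u\in\cU_k).
$$
The family of a $*$-$\bbeta$-hypercontraction $T$ is that of the canonical triple of $T^*$. Two families \emph{coincide} if $\tau\Theta_k(z)=\Theta_k'(z)\sigma_k$ for some unitaries $\tau\colon\cY\to\cY'$ and $\sigma_k\colon\cU_k\to\cU_k'$.
\end{definition}

When $H_{k+1}$ is invertible, the formula reads
$$
\Theta_k(z)=\beta_k^{-1}D_k+zCR_{k+1}(zA)B_k .
$$
This is the construction of \cite[Section 7]{BB} with $H_k$ in place of $\Gr_k$. The two agree in the $\bbeta$-strongly stable case, by Proposition \ref{P:bal}(1). In general the change is needed, since the gramians vanish whenever $A$ is an isometry.

\begin{lemma}\label{L:kernel}
Let $P_j$ be the orthogonal projection of $H^2_\bbeta(\cY)$ onto $z^j\cY$. Then, with strong convergence,
$$
\Omega_k\Omega_k^*=\sum_{j\ge k}P_j-\sum_{j\ge k}M_jM_j^* .
$$
\end{lemma}

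\begin{proof}
The map $E_j\colon y\mapsto a_jz^jy$ is an isometry of $\cY_j$ onto $z^j\cY$. By \eqref{Omega}, $[\,\Omega_{j+1}\ \ E_j\,]U_j=[\,\Omega_j\ \ M_j\,]$. Hence
$$
\Omega_j\Omega_j^*+M_jM_j^*=\Omega_{j+1}\Omega_{j+1}^*+P_j .
$$
Sum over $j\ge k$, and note that $\Omega_n\Omega_n^*\le\sum_{j\ge n}P_j\to0$.
\end{proof}

\begin{proposition}\label{P:inv}
Suppose that two regular Stein triples have c.n.u.\ state operators $A,A'$ and coinciding characteristic function families. Then there is a unitary $\omega\colon\cX\to\cX'$ with $\omega A=A'\omega$ and $\tau C=C'\omega$.
\end{proposition}

\begin{proof}
Identify $\cY$ with $\cY'$ by means of $\tau$. The subspace $\cN=\ker\cO=\bigcap_j\ker CA^j$ is invariant under $A$. Write
$$
A=\begin{bmatrix}A_o&0\\X&V\end{bmatrix}\quad\text{on }\cX=\cX_o\oplus\cN .
$$
By regularity and \eqref{stein}, $A$ is isometric on $\cN$. Thus $A^*Ax=x$ for $x\in\cN$, and $X^*V=0$. The unitary part of the isometry $V$ therefore reduces $A$, so $V$ is a unilateral shift. Its wandering subspace is
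\begin{equation}\label{wander}
\ker V^*=\overline{\Ran}\,X\oplus(\cN\cap\ker A^*).
\end{equation}
The same holds for the primed triple. We match the pieces in turn.

By Lemma \ref{L:kernel}, $\cO\cO^*=\cO'\cO'^*$. So there is a unitary $\omega_o\colon\cX_o\to\cX_o'$ with $\cO'\omega_o=\cO|_{\cX_o}$. By \eqref{Omega}, $\omega_oA_o=A_o'\omega_o$.

By regularity, $\cX_1$ is $\cX$ with an equivalent norm, and $\cX_o$ is also the orthogonal complement of $\cN=\ker\Omega_1$ in $\cX_1$. Since $\Omega_1\Omega_1^*=\Omega_1'\Omega_1'^*$, there is a map $\omega_1\colon\cX_o\to\cX_o'$, unitary for the $H_1$- and $H_1'$-norms, with $\Omega_1'\omega_1=\Omega_1|_{\cX_o}$. Both $\omega_o$ and $\omega_1$ send $x$ to the unique $x'\in\cX_o'$ with $C'A'^jx'=CA^jx$ for all $j$. Hence $\omega_1=\omega_o$. For $x\in\cX_o$, \eqref{stein} reads
$$
\|Xx\|^2=\|x\|^2-\|Cx\|^2-\langle H_1A_ox,A_ox\rangle .
$$
So $Xx\mapsto X'\omega_ox$ extends to a unitary from $\overline{\Ran}\,X$ onto $\overline{\Ran}\,X'$.

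A pair $(x,y)$ lies in $\cU_0$ if and only if $A^*H_1x+C^*y=0$. The function $M_0(x,y)=y+\Omega_1x$ vanishes if and only if $y=0$ and $x\in\cN$. Hence $\dim(\cN\cap\ker A^*)=\dim\ker M_0$, which is preserved by coincidence.

By \eqref{wander}, the map $Xx\mapsto X'\omega_ox$ now extends to a unitary between the wandering subspaces. It then extends to a unitary $\omega_\cN\colon\cN\to\cN'$ intertwining $V$ and $V'$. Take $\omega=\omega_o\oplus\omega_\cN$.
\end{proof}

\section{Characteristic function families and operator model theory}

We first describe the families which will occur. The conditions extend those defining a $\bbeta$-inner function family in \cite[Section 6.2]{BB}.

\begin{definition}
A family of analytic functions $\Theta_k\colon\D\to\mathcal L(\cU_k,\cY)$, $k\ge0$, is \emph{$\bbeta$-contractive} if
$$
M_\Theta\colon\{u_k\}\mapsto\sum_kz^k\Theta_k(z)u_k
$$
is a contraction from $\mathbf U=\bigoplus_k\cU_k$ into $H^2_\bbeta(\cY)$ and, with $\Delta=(I-M_\Theta^*M_\Theta)^{1/2}$, some bounded operator $L$ on $\mathbf U$ satisfies
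\begin{equation}\label{Lcond}
S_\bbeta M_\Theta=M_\Theta L,\qquad L^*\Delta^2L=\Delta^2,\qquad L^k\mathbf U=\bigoplus_{j\ge k}\cU_j\quad(k\ge1).
\end{equation}
The family is \emph{pure} if $\|\Theta_0(0)^*y\|<\|y\|$ for all $y\ne0$.
\end{definition}

For such a family, $\Delta u\mapsto\Delta Lu$ defines an isometry on $\overline{\Ran}\,\Delta$. Let $V$ on $\cK$ be its minimal unitary extension. Define
\begin{equation}\label{model}
\begin{gathered}
\cX_\Theta=\bigl(H^2_\bbeta(\cY)\oplus\cK\bigr)\ominus\{(M_\Theta u,\Delta u):u\in\mathbf U\},\\
T_\Theta=P_{\cX_\Theta}(S_\bbeta\oplus V)|_{\cX_\Theta},\qquad C_\Theta(f,\xi)=f(0).
\end{gathered}
\end{equation}
If $\beta_j\equiv1$, $\Theta_k\equiv\Theta$ and $L$ is the shift, this is the model of \cite{NF}. If $\Delta=0$, it is the model of \cite{BB}. The following lemma adapts the computation of $(S_\bbeta^k\cM)^\perp$ in \cite[Section 6.2]{BB}.

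\begin{lemma}\label{L:geom}
Let $V$ be any unitary on a space $\cK$, and let $\cM$ be a closed invariant subspace of $N=S_\bbeta\oplus V$. On $\cX=\cM^\perp$, put $A=N^*|_\cX$, $C(f,\xi)=f(0)$ and $\Xi(f,\xi)=\xi$. Then $(C,A)$ is balanced, and there are unitaries
$$
J_k\colon\cU_k\to N^k\cM\ominus N^{k+1}\cM
$$
with first component $M_k$. If the spaces $V^k\Xi\cX$, $k\ge0$, span a dense subspace of $\cK$, then $\bigcap_kN^k\cM=\{0\}$.
\end{lemma}

\begin{proof}
Since $(S_\bbeta^{*j}f)(0)=\beta_jf_j$, we have $\cO(f,\xi)=f$. Since $S_\bbeta^*$ is strongly stable, $Q_A=\Xi^*\Xi$. So the pair is balanced, and $\Pi_kx=(\Omega_kx,V^k\Xi x)$ is an isometry on $\cX_k$. By \eqref{Omega},
$$
N^{*k}\Pi_kx=x,\qquad \Pi_kx=(a_kz^kCx,0)+\Pi_{k+1}Ax .
$$
The spaces $N^k\cM$ are closed, because $N$ is bounded below. The first identity gives
\begin{equation}\label{perp}
(N^k\cM)^\perp=\{v:N^{*k}v\in\cX\}=\Bigl(\bigoplus_{j<k}z^j\cY\Bigr)\oplus\Ran\Pi_k .
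\end{equation}
Therefore
$$
N^k\cM\ominus N^{k+1}\cM=(z^k\cY\oplus\Ran\Pi_{k+1})\ominus\Ran\Pi_k .
$$
By the second identity, this is the image of $\cU_k$ under the isometry $(x,y)\mapsto\Pi_{k+1}x+(a_kz^ky,0)$. This defines $J_k$. Finally, the span of the spaces \eqref{perp} contains all polynomials. Its closure therefore contains $H^2_\bbeta(\cY)$ and every $V^k\Xi\cX$, which proves the last statement.
\end{proof}

\begin{theorem}\label{T:model}
Let $\bbeta$ be any weight. Passing to the characteristic function family gives a bijection between
\begin{enumerate}
\item balanced pairs $(C,A)$ with $A$ c.n.u.\ and $\Ran C$ dense, up to unitary equivalence, and
\item pure $\bbeta$-contractive families, up to coincidence.
\end{enumerate}
The inverse map sends $\{\Theta_k\}$ to the pair $(C_\Theta,T_\Theta^*)$ of \eqref{model}, for any choice of $L$. The operator $A$ is strongly stable if and only if $M_\Theta$ is an isometry.
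\end{theorem}

\begin{proof}
Let $(C,A)$ be balanced. Let $V^*$ on $\cK$ be the minimal unitary extension of the isometry $Q_A^{1/2}x\mapsto Q_A^{1/2}Ax$. The isometric embedding $x\mapsto(\cO x,Q_A^{1/2}x)$ puts the pair in the form of Lemma \ref{L:geom}, with $\bigcap_kN^k\cM=\{0\}$. Thus
$$
J=[\,J_0\ \ J_1\ \cdots\,]=\sbm{M_\Theta\\ \Phi}
$$
is a unitary from $\mathbf U$ onto $\cM$. Put $L=J^*NJ$. Then $NJ=JL$ and $\Phi^*\Phi=\Delta^2$, and \eqref{Lcond} follows. Compressing the case $k=0$ of Lemma \ref{L:kernel} to the constants gives
\begin{equation}\label{pure}
CC^*+\Theta_0(0)\Theta_0(0)^*=I .
\end{equation}
So the family is pure exactly when $\Ran C$ is dense. Equivalent pairs clearly have coinciding families. The converse is Proposition \ref{P:inv}, since balanced pairs are regular.

Now let $\{\Theta_k\}$ be a pure $\bbeta$-contractive family, with $L$ and $V$ as in \eqref{model}. The isometry $J=\sbm{M_\Theta\\ \Delta}$ satisfies $NJ=JL$. So $\cM=\Ran J$ is $N$-invariant, and $N^k\cM\ominus N^{k+1}\cM=J\cU_k$ by \eqref{Lcond}. By Lemma \ref{L:geom}, the pair $(C_\Theta,T_\Theta^*)$ is balanced and its family coincides with $\{\Theta_k\}$. By \eqref{pure}, $\Ran C_\Theta$ is dense.

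A reducing subspace on which $T_\Theta^*$ is unitary lies in $\{0\}\oplus\cK$, because $S_\bbeta^*$ is strongly stable. It then reduces $V$ and is orthogonal to $\Ran\Delta$, so it is zero by minimality. Thus $T_\Theta$ is c.n.u.

Finally, $Q_A=0$ gives $\Phi=0$, while $\Delta=0$ gives $\cK=\{0\}$ in \eqref{model}.
\end{proof}

\begin{theorem}\label{T:main}
Let $\bbeta$ be admissible.
\begin{enumerate}
\item The characteristic function family is a complete unitary invariant for c.n.u.\ $*$-$\bbeta$-hypercontractions if and only if $\bbeta$ has the Liouville property.
\item Suppose that $\bbeta$ has the uniqueness property, for instance that $1/R$ is an outer function in $H^1$. Then the c.n.u.\ $*$-$\bbeta$-hypercontractions $T$, up to unitary equivalence, correspond bijectively to the pure $\bbeta$-contractive families, up to coincidence, and $T$ is unitarily equivalent to its model $T_\Theta$. Moreover, a $\bbeta$-hypercontraction is strongly stable if and only if it is $\bbeta$-strongly stable.
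\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sufficiency follows from Propositions \ref{P:reg} and \ref{P:inv}. For necessity, let $d$ be a nonconstant nonnegative solution of \eqref{liou}. Adding a constant, we may assume that $d_n\ge1$ for all $n$. Let $Ax_n=x_{n+1}$ on the space with orthogonal basis $\{x_n\}_{n\ge0}$, $\|x_n\|^2=d_n$. This is a c.n.u.\ contraction. It is not an isometry, since $d$ cannot be constant on $\Z_+$.

The operators $\Gamma$ and $H_k$ are diagonal, and $\Gamma=0$. Comparison of \eqref{twosided} with \eqref{liou} gives $\langle H_kx_n,x_n\rangle=d_{n-k}$. Hence $H_k\ge d_0^{-1}I$, and $A$ is a $\bbeta$-hypercontraction. Its range is closed and has codimension one. So $\cY=\{0\}$ and $\dim\cU_k=1$ for all $k$. The unweighted shift, which arises from $d\equiv1$, has the same family and is not unitarily equivalent to $A$.

(2) By Proposition \ref{P:bal}, the map $A\mapsto(\Gamma^{1/2},A)$ identifies $\bbeta$-hypercontractions with balanced pairs having dense output range, up to unitary equivalence, and it respects the operators $H_k$. Now apply Theorem \ref{T:model}. The last assertion follows from $\Gr_0+Q_A=I$, and the outer case is Proposition \ref{P:outer}.
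\end{proof}

\begin{theorem}\label{T:bergman}
For an admissible weight, consider the following statements.
\begin{enumerate}
\item[(a)] The characteristic function family is a complete unitary invariant for c.n.u.\ $*$-$\bbeta$-hypercontractions.
\item[(b)] It is a complete unitary invariant for $*$-$\bbeta$-hypercontractions of class $C_{\cdot0}$.
\item[(c)] Every $\bbeta$-hypercontraction is unitarily equivalent to a restriction of $S_\bbeta^*\oplus V^*$, with $V$ unitary, to an invariant subspace.
\item[(d)] Every strongly stable $\bbeta$-hypercontraction is $\bbeta$-strongly stable.
\end{enumerate}
All four hold if $\bbeta$ has the uniqueness property, and all four fail if $\bbeta$ is singular. In particular, each implies $\log(1/\beta_n)=o(\sqrt n)$. Each is equivalent to this condition if $\bbeta$ is a Bergman weight, or if $1/R\in W^+$ has at most countably many zeros on $\T$.
\end{theorem}

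\begin{proof}
Under the uniqueness property, (a), (b) and (d) follow from Theorem \ref{T:main}. Statement (c) follows from Proposition \ref{P:bal}(2) and the embedding in the proof of Theorem \ref{T:model}.

Let $\bbeta$ be singular, and take $A$ from Proposition \ref{P:zero}. It violates (d). If it had an extension as in (c), then Lemma \ref{L:geom} and Proposition \ref{P:bal}(1) would give a balanced pair $(C,A)$ with $C=0$. This is impossible, since $Q_A=0$. For this $A$, the spaces $\cY$ and $\cU_k$ are all zero. So the zero operator on $\mathbb C$ and the operator $0\oplus A^*$ have the same family. Both are $*$-$\bbeta$-hypercontractions of class $C_{\cdot0}$, and they act on spaces of different dimensions. Thus (a) and (b) fail.

Necessity of \eqref{sqrt} now follows from Theorem \ref{T:fast}, and sufficiency for Bergman weights from Theorem \ref{T:unique}. In the remaining case, $1/R$ has no zeros in $\D$, and its singular measure is carried by its countable zero set. An atom at $\zeta$ would give
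$$
\liminf_{r\uparrow1}\,(1-r)\log|R(r\zeta)|>0 .
$$
Since $|R(r\zeta)|\le R(r)$, this contradicts \eqref{Rgrowth}. So $1/R$ is outer, and Proposition \ref{P:outer} applies.
\end{proof}

\begin{corollary}\label{C:size}
Let $w_n>1$ for $n\ge0$. If $\liminf w_n<\infty$, then {\rm(a)--(d)} hold for every admissible weight with $\beta_n\ge1/w_n$. If $w_n\to\infty$, they all fail for some weight with $\beta_n\ge1/w_n$ and $1/R\in W^+$.
\end{corollary}

\begin{proof}
In the first case $\inf\beta_n>0$ by monotonicity, and Proposition \ref{P:outer} applies. In the second case, apply Theorem \ref{T:slow} to the constant weight.
\end{proof}

\end{document}
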